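\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}[teor]{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\Bn}{\mathbb{B}^N}
\newcommand{\Hm}{\mathcal{H}^n}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\var}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}

\title{Poincar\'e--Sobolev inequalities\\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convex domain in $\Rn$, with the metric $d^{-2}dx^2$ given by the distance $d$ to its boundary, satisfies the isoperimetric inequality of the hyperbolic space. Consequently the best Poincar\'e--Sobolev constants are the same for all convex domains, and the sharp Hardy--Moser--Trudinger inequality holds on bounded convex domains in every dimension. In contrast, we show that in high dimensions the half space does not have the smallest Hardy--Sobolev--Maz'ya constant among convex domains.
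\end{abstract}

\section{Introduction}

This paper is about the best constant $S$ in the inequality
\begin{equation}\label{PS}
S\Big(\int_\Om \frac{|u|^p}{d^N}\,dx\Big)^{\frac2p}\le\int_\Om\Big[\frac{|\na u|^2}{d^{N-2}}-\la\frac{u^2}{d^N}\Big]dx,\qquad u\in C_c^\infty(\Om),
\end{equation}
where $\Om\ne\Rn$ is a convex domain, $d(x)=\operatorname{dist}(x,\partial\Om)$, $\la\le(\frac{N-1}2)^2$ and $2<p\le2^*=\frac{2N}{N-2}$ (any finite $p>2$ if $N=2$). For the half space, $d^{-2}dx^2$ is the metric of the hyperbolic space $\Bn$ and \eqref{PS} is the Poincar\'e--Sobolev inequality. We denote its best constant by $S_{N,p,\la}$. Two other inequalities are closely tied to \eqref{PS}.

The first is the Hardy--Sobolev--Maz'ya inequality. For $N\ge3$ put
\begin{equation}\label{HSM}
K(\Om)=\inf_{v\in C_c^\infty(\Om)\setminus\{0\}}\ \|v\|_{2^*}^{-2}\int_\Om\Big[|\na v|^2-\frac{v^2}{4d^2}\Big]dx .
\end{equation}
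Maz'ya \cite{M} proved that $K(\Rn_+)>0$, and a conformal change shows that $K(\Rn_+)=S_{N,2^*,(N-1)^2/4}$. This number is the Sobolev constant if $N=3$ \cite{BFL} and is smaller if $N\ge4$ \cite{TT}. The inequality was extended to convex domains by Filippas, Maz'ya and Tertikas \cite{FMT}. Frank and Loss \cite{FL} proved their conjecture that $K(\Om)$ has a positive lower bound depending only on $N$. The obvious candidate for the best such bound is $K(\Rn_+)$: one always has $K(\Om)\le K(\Rn_+)$, with equality for balls.

The second is the Hardy--Moser--Trudinger inequality
\begin{equation}\label{HMT}
\sup\Big\{\int_\Om e^{\alpha_N|u|^{\frac N{N-1}}}dx:\ \int_\Om\Big[|\na u|^N-\Big(\frac{N-1}N\Big)^N\frac{|u|^N}{d^N}\Big]dx\le1\Big\}<\infty,
\end{equation}
where $u\in C_c^\infty(\Om)$ and $\alpha_N$ is Moser's exponent. Wang and Ye \cite{WY} proved it for the disc and conjectured it for bounded convex plane domains. Lu and Yang \cite{LY} settled the conjecture using the Riemann mapping theorem. For $N\ge3$ it is known for balls (\cite{Ng}; see also \cite{LLWY}).

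In the hyperbolic space itself the theory is well developed. Mancini and Sandeep \cite{MS} studied the existence and uniqueness of positive solutions of $-\Delta_{\Bn}u-\la u=|u|^{p-2}u$. Bhakta and Sandeep \cite{BS} described its Palais--Smale sequences, found sign changing solutions, and transferred them to the Hardy--Sobolev--Maz'ya and Grushin equations. See \cite{BGKM} for stability. This theory relies on the isometries of $\Bn$, and for $N\ge3$ there is no Riemann map to carry it to other domains. We prove the following.
\begin{itemize}
\item Every convex domain with the metric $d^{-2}dx^2$ satisfies the isoperimetric inequality of $\Bn$ (Theorem \ref{ISO}).
\item The best constant in \eqref{PS} equals $S_{N,p,\la}$ for every convex domain and all $N,p,\la$ as above (Theorem \ref{SPS}).
\item The inequality \eqref{HMT} holds on bounded convex domains for every $N\ge2$ (Theorem \ref{SHMT}).
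\item For large $N$ there are smooth bounded convex domains with $K(\Om)<K(\Rn_+)$ (Theorem \ref{NON}). So the obvious candidate above is wrong.
\end{itemize}
The first two results also cover a class of non convex domains. For $N=2$ the metric $d^{-2}dx^2$ has curvature at most $-1$ \cite{MO}, and the first result is a case of the classical inequality of Bol. For $N\ge3$ it is not a case of the Cartan--Hadamard conjecture with curvature bound $-1$, because that bound fails: the middle hyperplane of a slab is flat and totally geodesic.

Following Almgren \cite{Al} and Kleiner \cite{Kl}, we reduce the isoperimetric inequality to a lower bound for the area of a boundary whose mean curvature is bounded above. We obtain this bound by a contact argument of Alexandrov--Bakelman--Pucci type, in the spirit of Cabr\'e \cite{Ca} and Brendle \cite{Br}. The new ingredient is the choice of the contact functions $x\cdot\xi-d(x)$, together with a weight in $\xi$ which cancels the dependence on the angle between the boundary and $\na d$.

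Section 2 fixes the notation and approximates the distance function. The isoperimetric inequality is proved in Section 3, and the sharp inequalities are derived in Section 4. Section 5 treats the constant $K(\Om)$. Regularity facts and a one dimensional problem are collected in the appendix.

\section{Preliminaries}

Throughout, $n=N-1\ge1$, and $\omega_k$ is the area of the unit sphere $S^k$. Let $\Bn$ be the unit ball with the metric $4(1-|x|^2)^{-2}dx^2$, volume $dV_{\Bn}$ and gradient $\na_{\Bn}$. A geodesic ball of radius $\rho$ has volume $V=\omega_n\int_0^\rho\sinh^n$ and perimeter $I(V)=\omega_n\sinh^n\rho$. Hence, for $V>0$,
\begin{equation}\label{prof}
\ga:=\frac{I'(V)}n=\coth\rho>1,\qquad I(V)=\omega_n(\ga^2-1)^{-n/2}.
\end{equation}
For a positive continuous function $\de$ and a set $E$ of finite perimeter with reduced boundary $\partial^*E$, put
$$V_\de(E)=\int_E\de^{-N}dx,\qquad P_\de(E)=\int_{\partial^*E}\de^{-n}\,d\Hm .$$
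These are the volume and the perimeter in the metric $\de^{-2}dx^2$.

\medskip\noindent{\bf Conformal change.} Let $\Om$ be convex. Then $d$ is concave and $\mu=-\Delta d$ is a nonnegative measure. Put $u=d^{(N-2)/2}v$. Since $|\na d|=1$ a.e., expanding the square gives
\begin{equation}\label{conf}
\int_\Om\frac{|\na u|^2}{d^{N-2}}\,dx=\int_\Om\Big[|\na v|^2+\frac{N(N-2)}4\frac{v^2}{d^2}\Big]dx+\frac{N-2}2\int_\Om\frac{v^2}d\,d\mu .
\end{equation}
The last term vanishes for the half space.

\medskip\noindent{\bf Admissible domains.} For a symmetric matrix $A$, let $\tr_\Pi A$ be the trace of its quadratic form on the subspace $\Pi$. Below, $\Pi$ always denotes a hyperplane through the origin.

\begin{defi}
A domain $\Om\ne\Rn$ is admissible if, for every $y\in\Om$ and $\var>0$, there is a smooth function $\ell\ge d$ near $y$ such that $\ell(y)=d(y)$, $|\na\ell(y)|=1$ and $\tr_\Pi\na^2\ell(y)\le\var$ for all $\Pi$.
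\end{defi}

\begin{lemma}\label{adm}
Convex domains $\Om\ne\Rn$ are admissible. For $N\ge3$, so are $C^2$ domains for which every sum of $N-2$ principal curvatures of the boundary is nonnegative.
\end{lemma}

\begin{proof}
Let $z\in\partial\Om$ be nearest to $y$. If $\Om$ is convex, take for $\ell$ the distance to a supporting hyperplane at $z$.

In the second case choose coordinates with $z=0$ and $y=te_N$, in which $\Om$ is given near $0$ by $x_N>\frac12\sum_{j\le n}\kappa_jx_j^2+o(|x'|^2)$. Then $t\kappa_j\le1$. Put $k_j=\kappa_j-\var/n$. Near $0$ the paraboloid $x_N=\frac12\sum k_jx_j^2$ does not meet $\Om$. Since $tk_j<1$, the distance $\ell$ to a small piece of it is smooth near $y$, with $\ell\ge d$ and $\ell(y)=t$. The eigenvalues of $\na^2\ell(y)$ are $0$ and $-k_j/(1-tk_j)\le-k_j$. Now $\tr_\Pi\na^2\ell(y)$ is at most the sum of the $n$ largest eigenvalues. This sum involves $N-2$ or all of the $\kappa_j$, so it is at most $\var$.
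\end{proof}

The function $d$ is not smooth, and mollifying it destroys the identity $|\na d|=1$. We approximate it instead by minima of smooth functions.

\begin{lemma}\label{approx}
Let $\Om$ be admissible and $D\Subset\Om$. Then $d$ is the uniform limit on $\overline D$ of positive functions $\de=\min\{\de_1,\dots,\de_k\}$, $\de_i\in C^\infty(\Rn)$, with the following property. If $x\in\overline D$ and the index $i$ is active at $x$, that is $\de_i(x)=\de(x)$, then
\begin{equation}\label{act}
|\na\de_i(x)|\ge1,\qquad\tr_\Pi\na^2\de_i(x)<0\quad\text{for all }\Pi .
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\var>0$. For $y\in\overline D$ choose $\ell_y$ as in the definition. Choose $r_y\le1$ so that $\ell_y\ge d$, $|\na\ell_y|\ge1-\var$ and $\tr_\Pi\na^2\ell_y\le2\var$ on $B(y,2r_y)$. On $B(y,r_y)$ put
$$h_y=\ell_y+\var|x-y|^2-\var r_y^2 .$$
This expression is at least $d$ when $r_y\le|x-y|<2r_y$. By interpolating with a large constant we extend $h_y$ smoothly to $\Rn$ so that $h_y\ge d$ on $\overline D\setminus B(y,r_y)$.

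Since $h_y(y)<d(y)$, finitely many of the sets $\{h_{y_i}<d\}$ cover $\overline D$. There $d-\var\le\min_ih_{y_i}<d$. If $h_{y_i}$ attains the minimum at $x\in\overline D$, then $x\in B(y_i,r_{y_i})$. Therefore $|\na h_{y_i}(x)|\ge1-3\var$ and $\tr_\Pi\na^2h_{y_i}(x)\le4n\var$. With $R=\max_{\overline D}|x|$, the functions $\de_i=(h_{y_i}-3\var|x|^2)/(1-3\var-6\var R)$ have the required properties.
\end{proof}

\section{The isoperimetric inequality}

\begin{teor}\label{ISO}
Let $\Om\subset\Rn$, $N\ge2$, be admissible; for instance, let $\Om\neq\Rn$ be convex. Then every set $E\Subset\Om$ of finite perimeter satisfies
$$\int_{\partial^*E}\frac{d\Hm}{d^{N-1}}\ \ge\ I\Big(\int_E\frac{dx}{d^N}\Big).$$
\end{teor}

\begin{proof}
Fix a smooth open set $D\Subset\Om$ containing the closure of the given set, and a function $\de$ as in Lemma \ref{approx}. By uniform convergence it is enough to show that
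$$\mathcal F(E):=P_\de(E)-I(V_\de(E))\ge0\qquad\text{for all }E\subset D .$$
Suppose this is false. By compactness in $BV$ and lower semicontinuity, $\mathcal F$ has a minimizer $E$ among the subsets of $D$. It satisfies $\mathcal F(E)<0$, so $V_\de(E)>0$. Put $\ga=I'(V_\de(E))/n>1$. We will prove
\begin{equation}\label{goal}
P_\de(E)\ge\omega_n(\ga^2-1)^{-n/2}.
\end{equation}
By \eqref{prof} this means $\mathcal F(E)\ge0$, which is a contradiction.

By Lemma \ref{reg} in the appendix we may take $E$ open with $|\partial E|=0$. Moreover $\Sigma=\partial^*E$ is locally the graph of a function lying in $W^{2,q}$ for all $q<\infty$. Let $\nu$ be the outer Euclidean unit normal of $\Sigma$. The shape operator $A=D\nu$ and the mean curvature $H=\tr A$ are defined a.e. For $x\in\Sigma$ put
$$s(x)=\max\{\na\de_i(x)\cdot\nu(x):\ i\text{ active at }x\}.$$
Let $\Sigma_i$ be the Borel set of those $x$ at which $i$ is the smallest active index attaining this maximum.

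\medskip\noindent{\bf Step 1:} $\de H\le n(\ga+s)$ a.e. on $\Sigma$.

\smallskip\noindent{\it Proof.} Write $E$ locally as $\{x_N<w(y)\}$, $y\in\R^n$. Replace $w$ by $w-t\phi$, where $t>0$ and $\phi\ge0$ is a test function. The new set lies in $E$, so the right derivative of $\mathcal F$ at $t=0$ is nonnegative.

The right derivative of $\de(y,w-t\phi)$ is $-\phi\,\partial_N\de_j$, where $j=j(y)$ maximizes $\partial_N\de_j$ among the active indices. The Lipschitz function $\de(y,w(y))$ has the same gradient as $\de_i(y,w(y))$ a.e. on the set where $i$ is active. So the usual integration by parts in the first variation of $\int\de^{-n}\sqrt{1+|\na w|^2}\,dy$ gives
$$-\int\phi\,\big[\de^{-n}H-n\de^{-N}\na\de_j\cdot\nu\big]dy+n\ga\int\phi\,\de^{-N}dy\ge0 .$$
Since $\na\de_j\cdot\nu\le s$, Step 1 follows.

\medskip\noindent{\bf Step 2:} Put $T_i(x,\tau)=\na\de_i(x)+\tau\nu(x)$. Let $\Gamma_i$ be the set of $(x,\tau)\in\Sigma_i\times(0,\infty)$ such that $x$ maximizes $z\mapsto z\cdot T_i(x,\tau)-\de_i(z)$ over $\overline E$. Then the sets $T_i(\Gamma_i)$ cover almost all of $\Rn$.

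\smallskip\noindent{\it Proof.} Take $\xi$ outside the null set $\bigcup_i\na\de_i(\partial E)$. Let $x$ maximize $z\cdot\xi-\de(z)$ over $\overline E$. Since $\de\le\de_i$, the point $x$ also maximizes $z\cdot\xi-\de_i(z)$ for every index $i$ active at $x$. If $x\in E$, this gives $\na^2\de_i(x)\ge0$, contrary to \eqref{act}. Hence $x\in\partial E$ and $\xi\ne\na\de_i(x)$.

Thus $E$ lies on one side of a smooth hypersurface through $x$, and $x\in\Sigma$ by Lemma \ref{reg}. For each active $i$, the vector $\xi-\na\de_i(x)$ is a positive multiple of $\nu(x)$. Choosing the index with $x\in\Sigma_i$, we get $\xi\in T_i(\Gamma_i)$.

\medskip\noindent{\bf Step 3:} At a.e. point of $\Gamma_i$ we have $b:=\ga+s>0$ and
\begin{equation}\label{jac}
0\le\det DT_i\le\Big(\frac{b\tau}\de\Big)^n .
\end{equation}

\smallskip\noindent{\it Proof.} Take a point at which $\nu$ is differentiable and Step 1 holds, and let $\Pi=T_x\Sigma$. The map $DT_i$ sends $\partial_\tau$ to $\nu$, and $e\in\Pi$ to $\na^2\de_i\,e+\tau Ae$. Hence $\det DT_i=\det M$, where
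$$M=\na^2\de_i|_{\Pi\times\Pi}+\tau A .$$
With $\xi=T_i(x,\tau)$, the Hessian of $z\cdot\xi-\de_i(z)$ along $\Sigma$ at $x$ is $-M$. As $x$ is a maximum point, $M\ge0$. By \eqref{act} and Step 1,
$$0\le\tr M<\tau H\le nb\tau/\de .$$
So $b>0$, and the arithmetic--geometric mean inequality gives \eqref{jac}.

\medskip\noindent{\bf Step 4:} The inequality \eqref{goal} holds.

\smallskip\noindent{\it Proof.} Define
$$\Phi(\xi)=(\ga^2-1+|\xi|^2)^{-n-\frac12},\qquad\beta=\int_\R(1+z^2)^{-n-\frac12}dz .$$
Integrating first in $\xi_N$ and then using the stereographic projection, we find
\begin{equation}\label{tot}
\int_{\Rn}\Phi\,d\xi=\beta\int_{\R^n}(\ga^2-1+|\xi'|^2)^{-n}d\xi'=2^{-n}\beta\,\omega_n(\ga^2-1)^{-n/2}.
\end{equation}
On $\Gamma_i$ we have $|\na\de_i|\ge1$ and $\na\de_i\cdot\nu=s$. Therefore
\begin{equation}\label{low}
\ga^2-1+|T_i|^2\ge\ga^2+2\tau s+\tau^2=(\tau-\ga)^2+2b\tau .
\end{equation}
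The key point is that the following integral is the same for all $b>0$:
\begin{equation}\label{key}
\int_0^\infty\frac{(b\tau)^n\,d\tau}{\big((\tau-\ga)^2+2b\tau\big)^{n+\frac12}}
=\int_0^\infty\frac{2b^n\,d\sigma}{\big((\sigma-\ga/\sigma)^2+2b\big)^{n+\frac12}}
=2^{-n}\beta .
\end{equation}
Here $\tau=\sigma^2$. For the last equality, average the middle integral with its image under $\sigma\mapsto\ga/\sigma$ and put $z=\sigma-\ga/\sigma$. This gives $b^n\int_\R(z^2+2b)^{-n-1/2}dz=2^{-n}\beta$.

In local coordinates $T_i$ is continuous and lies in $W^{1,q}$ with $q>N$, so the area formula applies to it \cite{MM}. Steps 2 and 3, with \eqref{low} and \eqref{key}, give
$$\int_{\Rn}\Phi\,d\xi\le\sum_i\int_{\Gamma_i}\Phi(T_i)\det DT_i\,d\tau\,d\Hm\le2^{-n}\beta\sum_i\int_{\Sigma_i}\de^{-n}d\Hm=2^{-n}\beta\,P_\de(E).$$
Comparing with \eqref{tot} we obtain \eqref{goal}, and the theorem is proved.
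\end{proof}

\section{Sharp inequalities}

Let $u$ be Lipschitz with compact support in $\Om$. We write $u^*$ for the radial nonincreasing function on $\Bn$ such that $\{u^*>t\}$ has hyperbolic volume $V_d(\{|u|>t\})$ for every $t>0$.

\begin{teor}\label{PZ}
Let $\Om$ be admissible and $1\le r<\infty$. Then $u^*$ is Lipschitz with compact support, and
$$\int_{\Bn}|\na_{\Bn}u^*|^r\,dV_{\Bn}\le\int_\Om d^{\,r-N}|\na u|^r\,dx .$$
\end{teor}

\begin{teor}\label{SPS}
Let $\Om$ be one of the domains in Lemma \ref{adm}, $\la\le(\frac{N-1}2)^2$ and $2<p\le2^*$ ($p<\infty$ if $N=2$). Then \eqref{PS} holds with $S=S_{N,p,\la}$, and with no larger constant.
\end{teor}

\begin{teor}\label{SHMT}
Let $\Om\subset\Rn$, $N\ge2$, be bounded and convex, and let $\alpha_N=N\omega_n^{1/n}$. Then the supremum in \eqref{HMT} is at most $C_N\,\Hm(\partial\Om)^{N/n}$, where $C_N$ depends only on $N$. It is infinite if $\alpha_N$ is replaced by a larger number.
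\end{teor}

\begin{rmk}\label{corr}
By \eqref{conf} and Theorem \ref{SPS}, every convex domain $\Om\ne\Rn$, $N\ge3$, satisfies
\begin{equation}\label{HSMc}
K(\Rn_+)\,\|v\|_{2^*}^2\le\int_\Om\Big[|\na v|^2-\frac{v^2}{4d^2}\Big]dx+\frac{N-2}2\int_\Om\frac{v^2}d\,d\mu .
\end{equation}
For $N=3$ the constant on the left is the Sobolev constant \cite{BFL}.
\end{rmk}

\noindent{\bf Proof of Theorem \ref{PZ}.} This is the classical argument of Talenti \cite{Ta}. Put $m(t)=V_d(\{|u|>t\})$ and $G(t)=\int_{\{|u|>t\}}d^{\,r-N}|\na u|^r$. Theorem \ref{ISO}, the coarea formula and H\"older's inequality give, for a.e. $t\in(0,\max|u|)$,
$$I(m)\le(-G')^{1/r}(-m')^{1-1/r},\qquad I(m)\le L\,(-m'),$$
where $L=\|d\,\na u\|_\infty$. By the second inequality, the radius of $\{u^*>t\}$ decreases at rate at least $1/L$. So $u^*$ is Lipschitz. By the first,
$$\int_{\Bn}|\na_{\Bn}u^*|^r\,dV_{\Bn}=\int_0^{\max|u|}I(m)^r(-m')^{1-r}dt\le G(0).\eqno\qed$$

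\noindent{\bf Proof of Theorem \ref{SPS}.} The rearrangement preserves the integrals of $u^2$ and $|u|^p$. So Theorem \ref{PZ} with $r=2$, and the inequality in $\Bn$, give \eqref{PS} with $S=S_{N,p,\la}$.

For optimality, take $z\in\partial\Om$ nearest to some point of $\Om$. Then $\Om$ contains a ball tangent at $z$, and $\partial\Om$ has a tangent hyperplane there. In suitable coordinates, $\var^{-1}d(z+\var x)\to x_N$ locally uniformly in $\Rn_+$ as $\var\to0$. Both sides of \eqref{PS} are invariant under dilations. Testing with $u((x-z)/\var)$, $u\in C_c^\infty(\Rn_+)$, therefore shows that $S\le S_{N,p,\la}$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{SHMT}.} We use the following theorem of Nguyen \cite{Ng}, due to \cite{WY} for $N=2$. There is $C_N$ such that, for $w\in C_c^\infty(\Bn)$,
$$\int_{\Bn}\Big[|\na_{\Bn}w|^N-\Big(\frac{N-1}N\Big)^N|w|^N\Big]dV_{\Bn}\le1\quad\Longrightarrow\quad\int_{\Bn}e^{\alpha_N|w|^{N/n}}dx\le C_N .$$
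By approximation it applies to Lipschitz functions with compact support. If $u$ satisfies the constraint in \eqref{HMT}, then Theorem \ref{PZ} with $r=N$ shows that $w=u^*$ satisfies this hypothesis.

Put $a=\Hm(\partial\Om)$. The sets $\{d>t\}$ are convex, so their perimeters are at most $a$. The coarea formula gives $V_d(\{d>t\})\le a\,t^{-n}/n$. Also $\max d\le C_Na^{1/n}$. For $|x|\ge\frac12$ the ball $B(0,|x|)$ has hyperbolic volume at least $c_N(1-|x|^2)^{-n}$. Hence the rearrangement of $d$ satisfies $d^*(x)\le C_Na^{1/n}(1-|x|^2)$ on $\Bn$. By the Hardy--Littlewood inequality,
$$\int_\Om\big(e^{\alpha_N|u|^{N/n}}-1\big)dx\le\int_{\Bn}\big(e^{\alpha_N(u^*)^{N/n}}-1\big)(d^*)^N\,dV_{\Bn}\le C_Na^{N/n}.$$
Since $|\Om|\le C_Na^{N/n}$, the bound follows. Finally, the constraint in \eqref{HMT} is weaker than $\|\na u\|_N\le1$, for which $\alpha_N$ is already optimal by Moser's examples. \qed

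\section{Non optimality of the half space}

We now show that the last term in \eqref{HSMc} cannot be dropped. Let $D_R\subset\R^2$ be the disc of radius $R$. By scaling, $K(D_R\times\R^{N-2})$ does not depend on $R$.

\begin{teor}\label{NON}
There are $c>0$ and $N_0$ such that
$$K(D_1\times\R^{N-2})\le\Big(1-\frac cN\Big)K(\Rn_+)\qquad\text{for all }N\ge N_0 .$$
For such $N$ and large $L$, the ellipsoid $\Om=\{(y,z)\in\R^2\times\R^{N-2}:|y|^2+|z|^2/L^2<1\}$ satisfies $K(\Om)<K(\Rn_+)$.
\end{teor}

As $N\to\infty$, Sobolev inequalities turn into logarithmic Sobolev inequalities; this is the idea of Beckner and Pearson \cite{BP}. In the limit problem, bending the boundary lowers the constant. This is analogous to the negativity of Perelman's entropy at small scales \cite{Pe}.

Let $\mathcal H$ be the completion of $C_c^\infty(0,\infty)$ in the norm $(Q(f)+\|f\|_2^2)^{1/2}$, where
$$Q(f)=\int_0^\infty\Big[f'^2-\frac{f^2}{4t^2}\Big]dt .$$
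Put $c_0=1+\frac12\log\pi$. For $0<\theta\le\frac14$ define
$$e_\theta(f)=\int f^2\,\frac{|f|^{4\theta}-1}{2\theta},\qquad e_0(f)=\int f^2\log f^2,$$
and for $0\le\theta\le\frac14$ define
$$m_\theta=\inf\{Q(f)-e_\theta(f)-c_0:\ f\in\mathcal H,\ \|f\|_2=1\}.$$
The next lemma is proved in the appendix.

\begin{lemma}\label{oned}
We have $m_\theta\to m_0>-\infty$ as $\theta\to0$, and $m_0$ is attained by a bounded function $f$. The probability measure $f^2dt$ has exponential tails and variance $\sigma^2<\frac12$. For every bounded Lipschitz function $\psi$,
\begin{equation}\label{gs}
Q(f\psi)-e_0(f\psi)=\int f^2\big[(m_0+c_0)\psi^2+\psi'^2-\psi^2\log\psi^2\big]dt .
\end{equation}
\end{lemma}

For a function $\phi$ on $D_R$ write $Q_R(\phi)=\int_{D_R}[|\na\phi|^2-\phi^2/(4d^2)]$ and
$$W(\phi)=Q_R(\phi)-\int_{D_R}\phi^2\log\phi^2-2c_0 .$$
Let $S_N$ be the Sobolev constant of $\Rn$:
$$S_N=\frac{N(N-2)}4\,\omega_N^{2/N}=\pi N(N-2)\Big(\frac{\Gamma(N/2)}{\Gamma(N)}\Big)^{2/N}.$$

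\noindent{\bf Proof of Theorem \ref{NON}.} The distance functions of the ellipsoids converge locally uniformly to that of the cylinder. So the second assertion follows from the first, and the first follows from the three steps below.

\medskip\noindent{\bf Step 1:} $\liminf_{N\to\infty}\big(K(\Rn_+)/S_N\big)^N\ge e^{2m_0}$.

\smallskip\noindent{\it Proof.} As in \cite{FL}, we start from a one dimensional inequality. Normalize and dilate $g\in\mathcal H$ so that $\|g\|_2=1$ and $Q(g)=\frac12$. The definition of $m_\theta$ then gives, for all $g\in\mathcal H$,
$$\int|g|^{2+4\theta}\le\Lambda_\theta\,(2Q(g))^\theta\Big(\int g^2\Big)^{1+\theta},\qquad\Lambda_\theta=1+2\theta\big(\tfrac12-c_0-m_\theta\big).$$
By Lemma \ref{oned}, $\Lambda_\theta^{1/\theta}\to e^{-2m_0}/(\pi e)$.

Take $\theta=1/(N-2)$, so that $2+4\theta=2^*$. For $v\in C_c^\infty(\Rn_+)$ put
$$A=\int Q(v(x',\cdot))\,dx',\qquad B=\int|\na_{x'}v|^2dx,\qquad F(x')=\|v(x',\cdot)\|_2 .$$
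Then $\int|\na F|^2\le B$. By H\"older's inequality and the Sobolev inequality in $\R^{N-1}$,
$$\int|v|^{2^*}\le\Lambda_\theta(2A)^\theta\Big(\int F^{\frac{2(N-1)}{N-3}}\Big)^{1-\theta}\le\Lambda_\theta(2A)^\theta\Big(\frac B{S_{N-1}}\Big)^{\frac{N-1}{N-2}}.$$
Raise this to the power $N-2$ and use $N^NAB^{N-1}\le(N-1)^{N-1}(A+B)^N$. We obtain
$$K(\Rn_+)^N\ge\frac{N^N}{(N-1)^{N-1}}\cdot\frac{S_{N-1}^{N-1}}{2\Lambda_\theta^{1/\theta}} .$$
The first factor is asymptotic to $eN$. Since $\omega_N^2/\omega_{N-1}^2\sim2\pi/N$, we have $S_N^N/S_{N-1}^{N-1}\sim\pi e^2N/2$. Step 1 follows.

\medskip\noindent{\bf Step 2:} If $\phi$ is Lipschitz with compact support in $D_R$ and $\|\phi\|_2=1$, then
$$\limsup_{N\to\infty}\big(K(D_R\times\R^{N-2})/S_N\big)^N\le e^{2W(\phi)}.$$

\smallskip\noindent{\it Proof.} On $\R^{N-2}$ let $U(z)=(1+|z|^2)^{-(N-2)/2}$, and put
$$J=\int U^{2^*}=\pi^{N/2-1}\,\Gamma(N/2+1)/\Gamma(N).$$
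The same beta integral gives
$$\int U^2=\frac{4(N-1)}NJ,\qquad\int|\na U|^2=\frac{(N-2)^3}NJ,\qquad S_N=N(N-2)\Big(\frac{2\pi J}N\Big)^{2/N}.$$
Testing \eqref{HSM} with $\phi(y)\,U(\sqrt{2/N}\,z)$, which is allowed by density, we get
$$\frac{K(D_R\times\R^{N-2})}{S_N}\le\pi^{-2/N}\Big[\Big(1-\frac2N\Big)^2+\frac{2(N-1)}{N(N-2)}Q_R(\phi)\Big]\|\phi\|_{2^*}^{-2}.$$
By Jensen's inequality, $\|\phi\|_{2^*}^{2N}\ge\exp(2\int\phi^2\log\phi^2)$. Take the $N$-th power and let $N\to\infty$.

\medskip\noindent{\bf Step 3:} For large $R$ there is $\phi$ as in Step 2 with $W(\phi)<m_0$.

\smallskip\noindent{\it Proof.} Put $\kappa=1/R$ and use the coordinates $(s,t)\mapsto(R-t)e^{i\kappa s}$ on $D_R$. In them $d=t$ and the metric is $dt^2+(1-\kappa t)^2ds^2$. Let $f$ be as in Lemma \ref{oned}, and consider
$$\phi=(1-\kappa t)^{-1/2}f(t)\,\psi(s,t),$$
where $\psi$ is Lipschitz and vanishes for $t\ge R/2$ and for $|s|\ge R$. Integrating by parts in $t$ and using \eqref{gs}, we find
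\begin{multline}\label{exp}
W(\phi)+2c_0=(m_0+c_0)\|\phi\|_2^2\\
+\iint f^2\Big[\psi_t^2+\frac{\psi_s^2-\kappa^2\psi^2/4}{(1-\kappa t)^2}+\psi^2\log(1-\kappa t)-\psi^2\log\psi^2\Big]ds\,dt .
\end{multline}
Let $\bar t$ be the mean of $f^2dt$, and put
$$\varphi(t)=-\frac\kappa2(t-\bar t),\qquad a(t)=\frac{e^{\varphi(t)}}{1-\kappa t},\qquad\psi_0=\pi^{-1/4}a^{-1/2}e^{-s^2/(2a^2)}.$$
Take $\psi=\zeta(\kappa t)\zeta(\kappa s)\psi_0$, where $\zeta$ is a fixed cutoff equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. For $t\le R/2$ the function $a$ stays between two positive constants. So the cutoffs produce only errors $O(e^{-c'R})$ with $c'>0$. In particular $\|\phi\|_2^2=1+O(e^{-c'R})$.

The Gaussian $\psi_0$ satisfies $\int\psi_0^2\,ds=1$ and
$$\int(\partial_t\psi_0)^2ds=\frac{a'^2}{2a^2},\quad\int(\partial_s\psi_0)^2ds=\frac1{2a^2},\quad-\int\psi_0^2\log\psi_0^2\,ds=c_0-\frac12+\log a .$$
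For $\psi_0$, the integral in $s$ of the bracket in \eqref{exp} therefore equals
\begin{multline*}
c_0+\frac{a'^2}{2a^2}+\frac{e^{-2\varphi}-1}2+\varphi-\frac{\kappa^2}{4(1-\kappa t)^2}\\
=c_0+\kappa^2\Big[\frac18+\frac{(t-\bar t)^2}4-\frac14\Big]+O\big(\kappa^3(1+t)^3\big).
\end{multline*}
After normalizing $\phi$ we obtain
$$W(\phi)=m_0+\frac{\kappa^2}4\Big(\sigma^2-\frac12\Big)+O(\kappa^3).$$
Since $\sigma^2<\frac12$, this is less than $m_0$ for small $\kappa$. Finally, with $\kappa$ fixed, approximate $f$ in $\mathcal H$ by functions in $C_c^\infty(0,\infty)$. The convergence is uniform by \eqref{sup} below, so $W(\phi)$ and $\|\phi\|_2$ change arbitrarily little. \qed

\begin{rmk}
The proof gives no explicit value of $N_0$. It leaves open whether $K(\Om)$ equals the Sobolev constant for every convex domain in $\R^3$.
\end{rmk}

\section{Appendix}

{\bf Regularity of the minimizer.} We use the theory of almost minimal boundaries \cite{Tam}. Suppose that, for small balls $B_r$, the Euclidean perimeter satisfies
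\begin{equation}\label{am}
P(E;B_r)\le P(F;B_r)+Cr^N\qquad\text{whenever }E\triangle F\Subset B_r .
\end{equation}
Then, after a change on a null set, $E$ is open and $\Hm(\partial E\setminus\partial^*E)=0$. The set $\partial^*E$ is a $C^{1,\alpha}$ hypersurface, relatively open in $\partial E$. Blow-ups at points of $\partial E$ are perimeter minimizing cones, and a point lies in $\partial^*E$ if one of its blow-ups is a half space. Also, a nonempty minimizing cone contained in a half space is a half space \cite{Gi}.

\begin{lemma}\label{reg}
The minimizer $E$ in the proof of Theorem \ref{ISO} has the properties above, and $\partial^*E$ is locally a $W^{2,q}$ graph for all $q<\infty$. If $x\in\partial E$ and, near $x$, $E$ lies on one side of a smooth hypersurface through $x$, then $x\in\partial^*E$.
\end{lemma}

\begin{proof}
The function $\de$ is positive and Lipschitz near $\overline D$. Let $Z$ be a smooth vector field with $|Z|\le1$ which equals the outer normal on $\partial D$. Let $E\triangle F\Subset B_r$, where $B_r$ is a small ball meeting $\overline D$. The divergence theorem for $\de^{-n}Z$ gives $P_\de(D)\le P_\de(D\cup F)+C|F\setminus D|$. Moreover
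$$P_\de(F\cap D)+P_\de(F\cup D)\le P_\de(F)+P_\de(D).$$
Hence $P_\de(F\cap D)\le P_\de(F)+C|F\setminus D|$. Now $\mathcal F(E)\le\mathcal F(F\cap D)$, and $I$ is Lipschitz near $V_\de(E)>0$. Therefore
\begin{equation}\label{lm}
P_\de(E)\le P_\de(F)+C|E\triangle F| .
\end{equation}
Removing a ball from $E$ shows that $P(E;B_r)\le Cr^n$. As $\de^{-n}$ oscillates by $O(r)$ on $B_r$, we obtain \eqref{am}. The last assertion of the lemma follows from the facts on blow-ups.

Near a point of $\partial^*E$ write $E=\{x_N<w(y)\}$ with $w\in C^{1,\alpha}$. Apply \eqref{lm} to the graphs of $w\pm t\phi$ and let $t\to0$. This gives
$$\Big|\int\de(y,w)^{-n}\frac{\na w\cdot\na\phi}{\sqrt{1+|\na w|^2}}\,dy\Big|\le C\int|\phi|\,dy .$$
The weight is positive and Lipschitz, so the graph has bounded mean curvature in the weak sense. Difference quotients and the Calder\'on--Zygmund estimates give $w\in W^{2,q}_{loc}$ for all $q<\infty$.
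\end{proof}

\noindent{\bf The one dimensional problem.} Writing $f=\sqrt t\,g$, we have $Q(f)=\int tg'^2$ and $\|f\|_2^2=\int tg^2$. Thus $\mathcal H$ corresponds to the radial functions in $H^1(\R^2)$. From $tg(t)^2\le2\int_t^\infty s|gg'|\,ds$ and $|g(t)-g(1)|^2\le Q(f)|\log t|$ we get
\begin{equation}\label{sup}
\|f\|_\infty^2\le2\|f\|_2\,Q(f)^{1/2},\qquad f(0+)=0 .
\end{equation}

\noindent{\bf Proof of Lemma \ref{oned}.} The quantity $e_\theta(f)$ is nondecreasing in $\theta$, and for $\|f\|_2=1$ it is at most $2\|f\|_\infty\le CQ(f)^{1/4}$. So $m_\theta$ is finite, and $m_*=\lim_{\theta\to0+}m_\theta$ exists and is at most $m_0$. Testing with $\pi^{-1/4}e^{-(t-T)^2/2}$, cut off to $|t-T|\le T/2$, gives $m_0\le-1/(9T^2)+O(e^{-c'T^2})$. Hence $m_*\le m_0<0$.

Let $m_\theta^\infty$ be the analogous infimum on the whole line, with $\int f'^2$ in place of $Q(f)$. By the sharp inequality of Sz.-Nagy \cite{Na}, it may be computed on the normalized functions proportional to $\cosh(b\sqrt{2\theta}\,t)^{-1/(2\theta)}$, $b>0$. These converge to Gaussians as $\theta\to0$, and minimizing over $b$ gives $m_\theta^\infty\to0$.

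\smallskip\noindent{\it Existence.} Take $\theta_j\to0+$ and $f_j\ge0$ with $\|f_j\|_2=1$ and $Q(f_j)-e_{\theta_j}(f_j)-c_0\to m_*$. The $f_j$ are bounded in $\mathcal H$ and in $L^\infty$. So we may assume that $f_j\to f$ weakly in $\mathcal H$ and locally uniformly in $(0,\infty)$.

Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ on $(0,L]$, $\chi_2=1$ on $[L+1,\infty)$, and derivatives bounded independently of $L$. Then
$$Q(f_j)-e_{\theta_j}(f_j)\ge\sum_{k=1,2}\big[Q(\chi_kf_j)-e_{\theta_j}(\chi_kf_j)\big]-C\int_L^{L+1}f_j^2 .$$
If $0<\|g\|_2\le1$, then $e_\theta(g)\le\|g\|_2^2\,e_\theta(g/\|g\|_2)$. Hence the two terms of the sum are at least
$$(m_{\theta_j}+c_0)\|\chi_1f_j\|_2^2\qquad\text{and}\qquad(m^\infty_{\theta_j}+c_0)\|\chi_2f_j\|_2^2-\frac1{4L^2}.$$
Letting $j\to\infty$ and then $L\to\infty$ gives $m_*\ge m_*\|f\|_2^2$. As $m_*<0$, it follows that $\|f\|_2=1$ and $f_j\to f$ in $L^2$. The integrands of $e_{\theta_j}(f_j)$ are at most $Cf_j^2$, so Fatou's lemma gives $\limsup e_{\theta_j}(f_j)\le e_0(f)$. Therefore $m_0\le Q(f)-e_0(f)-c_0\le m_*$. Thus $m_*=m_0$ and $f$ is a minimizer.

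\smallskip\noindent{\it Properties of $f$.} For bounded Lipschitz $\psi$, the first variation in the direction $f\psi^2$ reads
$$Q(f,f\psi^2)-\int f^2\psi^2\log f^2=(m_0+c_0)\int f^2\psi^2,$$
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. Together with $Q(f\psi)=Q(f,f\psi^2)+\int f^2\psi'^2$, this gives \eqref{gs}.

By \eqref{gs} and minimality, $\int f^2\psi'^2\ge\int f^2\psi^2\log\psi^2$ whenever $\int f^2\psi^2=1$. Expanding at $\psi=1$ yields the Poincar\'e inequality
$$\int f^2\chi'^2\ge2\operatorname{Var}_{f^2dt}(\chi).$$
It implies that $f^2dt$ has exponential tails \cite{Le}, and so it holds for all Lipschitz $\chi$. The choice $\chi=t$ gives $\sigma^2\le\frac12$. If equality held, $\chi=t$ would be an extremal, and its Euler--Lagrange equation would be $(f^2)'=-2(t-\bar t)f^2$. Then $f^2$ would be a Gaussian, contrary to $f(0+)=0$. Hence $\sigma^2<\frac12$. \qed

\end{document}
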